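\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title[Essential transitive conformal actions]{Essential transitive conformal actions of semisimple Lie groups: a short proof of flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
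Belraouti, Deffaf and Zeghib proved that a compact connected pseudo-Riemannian manifold is conformally flat as soon as it carries an essential transitive conformal action of a semisimple Lie group. We give a short proof of this theorem, based on the Cartan connection and the representation theory of $\sltwo(\R)$. It uses no classification of Lie algebras or of root systems.

\tableofcontents

\section{Introduction}

By the theorem of Ferrand and Obata \cite{Ferrand,Obata}, the round sphere is the only compact Riemannian manifold with an essential conformal group. D'Ambra and Gromov \cite{DG} asked whether, in any signature, an essential compact manifold must at least be conformally flat. This is the pseudo-Riemannian Lichnerowicz conjecture. Frances \cite{Frances} showed that it fails in every signature $(p,q)$ with $p,q\geq 2$. Positive results are known for actions of simple Lie groups when the signature is as small as the group allows: see Zimmer \cite{Zimmer}, Bader--Nevo \cite{BN} and Frances--Zeghib \cite{FZ} for groups of maximal real rank, and Pecastaing \cite{Pec} for groups of rank one.

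One may instead leave the signature free and assume that the action is transitive. Belraouti, Deffaf, Raffed and Zeghib treated the case where the non-compact semisimple part of the group is the M\"obius group \cite{BDRZ1}, and then the holomorphic case \cite{BDRZ2}. Building on both papers, Belraouti, Deffaf and Zeghib \cite{BDZ} settled the case of an arbitrary semisimple group. Their proof also relies on a flatness criterion of Frances and Melnick, on the tables of simple real Lie algebras, and on a separate study of $\mathfrak{sp}(p,q)$. They leave open whether the classification can be avoided. We show that it can.

Let us fix the terminology. The conformal class of a pseudo-Riemannian metric $g$ consists of the metrics $e^f g$, with $f$ smooth. A conformal action is \emph{essential} if it leaves no metric of this class invariant. The manifold is \emph{conformally flat} if $g$ is locally conformal to a flat metric. A Lie group is \emph{semisimple} if its Lie algebra is; it need not be connected, have finite center, or act faithfully. The result is the following.

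\begin{theo}[{\cite[Theorem~1.1]{BDZ}}]
\label{main}
If a semisimple Lie group $G$ acts conformally, transitively and essentially on a compact connected pseudo-Riemannian manifold $(M,g)$, then $(M,g)$ is conformally flat.
\end{theo}

The proof has three steps. First, compactness and essentiality provide a point $x\in M$ and a hyperbolic element $H_\lambda$ of the Lie algebra $\g$ of $G$, whose flow fixes $x$ and rescales $g_x$ non-trivially. The positive eigenspaces of $\ad_{H_\lambda}$ lie in the isotropy algebra. Second, the negative eigenspaces lie in the kernel of the Cartan curvature at $x$. This is the main point, and it comes from a three-line argument with $\sltwo$. Third, what is left of the curvature lives on a subspace fixed by the flow, so it vanishes by scaling. The isotropy algebra is never determined. In particular, we do not recover the descriptions of $M$ that \cite{BDRZ1,BDRZ2,BDZ} obtain along the way.

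Several ingredients are borrowed. The first step follows \cite{BDRZ1,BDZ}: the Gauss map (see also \cite{BN}), the distortion, the pairing condition and the computation in Proposition~\ref{isotropy} all come from there. We prove what we need of them, and use no result of those papers. The linear map $\iota$ of Section~\ref{kernel} and its curvature formula are standard \cite{BFM,Hammerl}. The closest precedent for the second step is an observation of Pecastaing \cite[Section~2.3]{Pec}: if two elements $E,H$ of an $\sltwo$-triple vanish at a point, then $\iota$ is a homomorphism on the span of the triple. We add that $\iota$ is then \emph{equivariant on all of $\g$} under this triple. To see it, we apply to $\iota$ itself the classical fact that a vector fixed by a Borel subalgebra of $\sltwo$ is fixed by $\sltwo$ (the Mautner phenomenon; compare \cite{BB}).

\subsection{Organization of the article}
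Section~\ref{prelim} sets up the notation and states the classical facts that we use. Sections~\ref{distortion}, \ref{kernel} and~\ref{flat} carry out the three steps above.

\section{Preliminaries}
\label{prelim}

Let $G$ and $(M,g)$ be as in Theorem~\ref{main}, and let $(p,q)$ be the signature of $g$. Every metric in dimension at most two is conformally flat, so we assume that $n=p+q\geq 3$. For $X\in\g$, put $\overline X_y=\frac{d}{dt}\big|_{t=0}\exp(tX)y$. By transitivity, $X\mapsto \overline X_y$ maps $\g$ onto $T_yM$ for every $y\in M$. Its kernel is the isotropy algebra at $y$.

\subsection{Roots and $\sltwo$-triples}
Fix a restricted root space decomposition \cite[Chapter~VI]{K}
\[
\g=\g_0\oplus\bigoplus_{\alpha\in\Delta}\g_\alpha,\qquad \g_0=\fa\oplus\fm,
\]
where $\fa$ is a maximal split abelian subalgebra and $\fm$ is a compact Lie algebra. The Killing form induces a Euclidean product $(\cdot,\cdot)$ on $\fa^*$. For $\lambda\in\fa^*$, define $H_\lambda\in\fa$ by $\mu(H_\lambda)=(\mu,\lambda)$ for all $\mu\in\fa^*$.

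An \emph{$\sltwo$-triple} $(E,H,F)$ consists of non-zero elements with $[H,E]=2E$, $[H,F]=-2F$ and $[E,F]=H$. We use two standard facts; see \cite[Proposition~6.52 and Section~I.9]{K}.
\begin{itemize}
\item[(S1)] If $\alpha\in\Delta$ and $0\neq F\in\g_{-\alpha}$, there is $E\in\g_\alpha$ such that $(E,2H_\alpha/|\alpha|^2,F)$ is an $\sltwo$-triple.
\item[(S2)] In a finite-dimensional representation of an $\sltwo$-triple, a vector killed by $E$ and $H$ is killed by $F$. Moreover, $H$ is diagonalizable with integer eigenvalues, and for $k>0$ the operator $F^k$ maps the $k$-eigenspace of $H$ onto the $(-k)$-eigenspace.
\end{itemize}

\subsection{Gauss map}
The group $G$ acts on the space $\Sym(\g)$ of symmetric bilinear forms on $\g$ by $\gamma\cdot b=b(\Ad_\gamma^{-1}\cdot\,,\Ad_\gamma^{-1}\cdot\,)$. The corresponding action of $Z\in\g$ is
\begin{equation}
\label{action}
(Z\cdot b)(X,Y)=-b([Z,X],Y)-b(X,[Z,Y]).
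\end{equation}
The Gauss map $\Phi:M\to\Sym(\g)$ is given by $\Phi(y)(X,Y)=g_y(\overline X_y,\overline Y_y)$. The kernel of the form $\Phi(y)$ is the isotropy algebra at $y$; in particular $\Phi(y)\neq0$. Write $(\gamma^*g)_y=c(\gamma,y)\,g_y$, with $c(\gamma,y)>0$. Since $d\gamma(\overline X_y)=\overline{(\Ad_\gamma X)}_{\gamma y}$, we have
\begin{equation}
\label{gauss}
\Phi(\gamma y)=c(\gamma,y)\;\gamma\cdot\Phi(y).
\end{equation}

\subsection{Cartan connection}
We denote by $W$ the Weyl tensor of $g$, of type $(0,4)$. It has the symmetries of a curvature tensor, and the Weyl tensor of $e^fg$ is $e^fW$.

The conformal class of $g$ determines a principal bundle $\widehat M\to M$ and an $\so(p+1,q+1)$-valued $1$-form $\omega$ on $\widehat M$, the normal Cartan connection. Its curvature is $\Omega=d\omega+\frac12[\omega,\omega]$. We need the following classical properties \cite[Sections~1.5 and~1.6]{CS}.
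\begin{itemize}
\item[(C1)] The action of $G$ lifts to a smooth action on $\widehat M$ by bundle automorphisms preserving $\omega$.
\item[(C2)] The form $\Omega$ vanishes whenever one argument is vertical. Thus, for $\hat x\in\widehat M$ over $x$, we may regard $\Omega_{\hat x}$ as a $2$-form on $T_xM$.
\item[(C3)] The Weyl tensor is a component of $\Omega$: if $u,v\in T_xM$ and $\Omega_{\hat x}(u,v)=0$, then $W_x(u,v,\cdot,\cdot)=0$.
\item[(C4)] $M$ is conformally flat if and only if $\Omega=0$. For $n\geq4$, this holds if and only if $W=0$.
\end{itemize}

\section{Distortion and isotropy}
\label{distortion}

\subsection{Choice of a base point}
\begin{prop}
\label{point}
There are a point $x\in M$ and a non-zero $\lambda\in\fa^*$ such that $b=\Phi(x)$ satisfies:
\begin{enumerate}
\item $Z\cdot b=\lambda(Z)\,b$ for all $Z\in\fa$;
\item $\g_\alpha\cdot b=0$ for every root $\alpha$ with $(\alpha,\lambda)>0$.
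\end{enumerate}
\end{prop}

\begin{proof}
Let $U\subset\Sym(\g)$ be the linear span of $\Phi(M)$. It is $G$-invariant by \eqref{gauss}, hence a direct sum of weight spaces $U_\mu$ for $\fa$. Let $\lambda$ be a weight of $U$ of maximal length.

Suppose that $\lambda=0$. Then $\fa$ acts trivially on $U$, and so does each $\g_\alpha=[\fa,\g_\alpha]$, $\alpha\in\Delta$. The image of $\g$ in $\mathfrak{gl}(U)$ is therefore a semisimple quotient of the compact algebra $\fm$. By Weyl's theorem, the identity component $G^0$ has compact image in $\GL(U)$. So does $G$, because $\Ad(G^0)$ has finite index in $\operatorname{Aut}(\g)$. Choose a $G$-invariant Euclidean norm on $U$. By \eqref{gauss}, $\|\Phi(\gamma y)\|=c(\gamma,y)\|\Phi(y)\|$, so $G$ preserves the metric $g/\|\Phi\|$. This contradicts essentiality. Hence $\lambda\neq0$.

Pick $y\in M$ such that the component $b_0$ of $\Phi(y)$ in $U_\lambda$ is non-zero. Every other weight $\mu$ of $U$ satisfies $(\mu,\lambda)<|\lambda|^2$. Therefore, in the projective space of $U$,
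\[
[\Phi(\exp(tH_\lambda)y)]=[\exp(tH_\lambda)\cdot\Phi(y)]\longrightarrow[b_0]\qquad\text{as } t\to+\infty.
\]
As $M$ is compact, $\exp(tH_\lambda)y$ has an accumulation point $x$ when $t\to+\infty$. Then $b=\Phi(x)$ is a multiple of $b_0$, which gives (1). If $(\alpha,\lambda)>0$, then $|\lambda+\alpha|>|\lambda|$, so $\g_\alpha\cdot b\subset U_{\lambda+\alpha}=0$. This is (2).
\end{proof}

We fix $x$, $\lambda$ and $b$ from now on. The form $-\lambda$ is the distortion of \cite{BDRZ1,BDZ}. Let $\h=\ker b$ be the isotropy algebra at $x$. We split $\g$ according to the sign of the eigenvalues of $\ad_{H_\lambda}$:
\[
\g=\g^-\oplus\g^0\oplus\g^+ .
\]
Thus $\g^{\pm}$ is the sum of the $\g_\alpha$ with $\pm(\alpha,\lambda)>0$, and $\g^0$ is the centralizer of $H_\lambda$.

\subsection{Pairing condition}
By \eqref{action}, assertion (1) of Proposition~\ref{point} says that, for $\alpha,\beta\in\Delta\cup\{0\}$,
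\begin{equation}
\label{pairing}
b(\g_\alpha,\g_\beta)=0\quad\text{unless}\quad\alpha+\beta=-\lambda.
\end{equation}
Assertion (2) says that $\ad_E$ is skew-symmetric for $b$ whenever $E\in\g^+$.

\begin{prop}
\label{isotropy}
We have $H_\lambda\in\h$ and $\g^+\subset\h$. If $\lambda$ is not a root, then $\fa\subset\h$.
\end{prop}

\begin{proof}
If $\lambda$ is not a root, then \eqref{pairing} shows that $\fa$ is $b$-orthogonal to $\g$, so $H_\lambda\in\fa\subset\h$. If $\lambda$ is a root, \eqref{pairing} leaves only $b(H_\lambda,F)$ to be computed, for $0\neq F\in\g_{-\lambda}$. By (S1), $H_\lambda$ is a multiple of $[E,F]$ for some $E\in\g_\lambda\subset\g^+$. Since $\ad_E$ is skew-symmetric, $b([E,F],F)=0$. So $H_\lambda\in\h$ in this case too.

Finally, a skew-symmetric map preserves $\ker b=\h$. Hence $\g^+=[\g^+,H_\lambda]\subset\h$.
\end{proof}

\section{The kernel of the curvature}
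\label{kernel}

\subsection{An algebraic lemma}
\begin{lemm}
\label{key}
Let $\iota:\g\to\fl$ be a linear map to a finite-dimensional Lie algebra, and let
\[
\fk=\{X\in\g \;:\; [\iota X,\iota Y]=\iota[X,Y]\ \text{ for all } Y\in\g\}.
\]
Then $\fk$ is a subalgebra of $\g$. If $(E,H,F)$ is an $\sltwo$-triple in $\g$ with $E,H\in\fk$, then $F\in\fk$.
\end{lemm}

\begin{proof}
For $X\in\g$, define an endomorphism $\rho(X)$ of $\Hom(\g,\fl)$ by
\[
\rho(X)f=\ad_{\iota X}\circ f-f\circ\ad_X .
\]
Then $X\in\fk$ if and only if $\rho(X)\iota=0$. Left and right compositions commute, so $[\rho(X),\rho(Y)]f=\ad_{[\iota X,\iota Y]}\circ f-f\circ\ad_{[X,Y]}$. Consequently
\begin{equation}
\label{rep}
[\rho(X),\rho(Y)]=\rho([X,Y])\qquad\text{for } X\in\fk,\ Y\in\g.
\end{equation}
Applying \eqref{rep} to the vector $\iota$, with $X,Y\in\fk$, shows that $\fk$ is a subalgebra.

Each of the three relations of the triple is a bracket involving $E$ or $H$. By \eqref{rep}, $\rho$ therefore restricts to a representation of the triple. The vector $\iota$ is killed by $E$ and $H$, hence by $F$ according to (S2).
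\end{proof}

\subsection{Application to the Cartan connection}
Let $\hat x\in\widehat M$ be any point over $x$. Denote by $\widehat X$ the vector field on $\widehat M$ generated by $X\in\g$, and set
\[
\iota:\g\to\so(p+1,q+1),\qquad \iota X=\omega_{\hat x}(\widehat X).
\]
By (C1), the Lie derivative of $\omega$ along $\widehat X$ vanishes, that is, $\widehat X\bigl(\omega(\widehat Y)\bigr)=\omega([\widehat X,\widehat Y])$. It follows that $d\omega(\widehat X,\widehat Y)=\omega([\widehat X,\widehat Y])$. For a left action, $[\widehat X,\widehat Y]=-\widehat{[X,Y]}$. With the convention of (C2), we obtain
\[
\Omega_{\hat x}(\overline X_x,\overline Y_x)=[\iota X,\iota Y]-\iota[X,Y].
\]
Since the vectors $\overline Y_x$ fill $T_xM$, the subalgebra of Lemma~\ref{key} is
\begin{equation}
\label{ker}
\fk=\{X\in\g \;:\; \Omega_{\hat x}(\overline X_x,\cdot)=0\}.
\end{equation}
In particular, $\h\subset\fk$.

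\begin{prop}
\label{negative}
We have $\g^-\subset\fk$.
\end{prop}

\begin{proof}
By Proposition~\ref{isotropy}, $\fk$ contains $H_\lambda$ and $\g^+$.

Assume that $\lambda$ is not a root, so that $\fk$ also contains $\fa$. Let $\alpha$ be a root with $(\alpha,\lambda)>0$, and let $0\neq F\in\g_{-\alpha}$. By (S1), $F$ belongs to a triple $(E,H,F)$ with $E\in\g^+$ and $H\in\fa$. Lemma~\ref{key} gives $F\in\fk$. Such elements $F$ span $\g^-$.

Assume that $\lambda$ is a root. By (S1), there is a triple $(E,H,F)$ with $E\in\g_\lambda\subset\g^+$ and $H=2H_\lambda/|\lambda|^2$. Again Lemma~\ref{key} gives $F\in\fk$. By (S2) applied to the adjoint representation, $\g^-\subset\sum_{k>0}\ad_F^k(\g^+)$. This sum lies in $\fk$, because $\fk$ is a subalgebra.
\end{proof}

\section{Conformal flatness}
\label{flat}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V^-$ and $V^0$ be the images of $\g^-$ and $\g^0$ under $X\mapsto\overline X_x$. Since $\g^+\subset\h$, we have $T_xM=V^-+V^0$. By Proposition~\ref{negative} and \eqref{ker},
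\begin{equation}
\label{vanish}
\Omega_{\hat x}(u,\cdot)=0\qquad\text{for all } u\in V^-\text{ and all }\hat x\text{ over }x.
\end{equation}

Suppose that $n\geq4$. By \eqref{vanish}, (C3) and the symmetries of $W$, the tensor $W_x$ vanishes as soon as one of its four arguments is in $V^-$. It remains to evaluate it on $V^0$. The element $\gamma=\exp(H_\lambda)$ fixes $x$, because $H_\lambda\in\h$. Its differential at $x$ is the identity on $V^0$, because $\Ad_\gamma$ is the identity on $\g^0$. Moreover $\gamma\cdot b=e^{|\lambda|^2}b$, so \eqref{gauss} gives $c(\gamma,x)=e^{-|\lambda|^2}$. Hence, for $v_1,\dots,v_4\in V^0$,
\[
W_x(v_1,v_2,v_3,v_4)=(\gamma^*W)_x(v_1,v_2,v_3,v_4)=e^{-|\lambda|^2}\,W_x(v_1,v_2,v_3,v_4).
\]
As $\lambda\neq0$, we get $W_x=0$. By transitivity $W=0$, and $M$ is conformally flat by (C4).

Suppose that $n=3$. Two weights orthogonal to $\lambda$ cannot add up to $-\lambda$, so $V^0$ is totally isotropic by \eqref{pairing}. Thus $\dim V^0\leq1$. By \eqref{vanish}, the kernel of the alternating form $\Omega_{\hat x}$ has codimension at most one in $T_xM$, which forces $\Omega_{\hat x}=0$. This holds on the whole fiber over $x$. By (C1) and transitivity $\Omega=0$, and (C4) applies again.
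\end{proof}

\end{document}
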